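# When is bootstrapping under the null automatically valid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derumigny, Galanis, Schipper and van der Vaart proved the validity of bootstrap tests for Hadamard differentiable functionals under two assumptions on the resampling measure: a conditional central limit theorem, and tightness at rate $\sqrt n$. We show that both are necessary if their conclusion is to hold for all such functionals. We then derive both from the Donsker property alone, for every scheme that computes a bootstrap value from $N$ resampled observations, where $N$ is a stopping time with finite second moment. (Unbounded classes need a condition on repeated draws.) The exponent two is optimal. If $N$ does not depend on the values drawn, the exact condition is $\Pr(N\ge k)=O(k^{-2})$. For bounded $N$ we also prove a converse and an almost sure version, which extends the Giné–Zinn theorem to bootstraps under the null. In particular, the independence bootstrap needs no entropy condition.

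**Keywords:** Donsker class, null bootstrap, independence test, selector process, spread measure.

**MSC2020:** Primary 62G09, 60F17; secondary 62G10.

## 1 Introduction

Let $X_1,\dots,X_n$ be an i.i.d. sample from $H$, with empirical measure $\mathbb H_n$, and let $\phi$ be a functional with values in a normed space $E$. The hypothesis $\phi(H)=0$ can be tested with $T_n=\sqrt n\|\phi(\mathbb H_n)\|_E$. To find a critical value, one draws $X_1^*,\dots,X_n^*$ from a data-dependent measure $R_n$, forms their empirical measure $\mathbb H_n^*$, and takes a conditional quantile of
$$T_n^*=\sqrt n\,\|\phi(\mathbb H_n^*)-\phi(R_n)\|_E. \tag{1}$$

The main theorem of Derumigny, Galanis, Schipper and van der Vaart [2, Theorem 2.8] justifies this, whether or not $R_n$ belongs to the null hypothesis. It assumes that, for a limit measure $R=R(H)$,
$$\mathbb G_n^*:=\sqrt n(\mathbb H_n^*-R_n)\mid X_1,\dots,X_n\rightsquigarrow\mathbb G_R\quad\text{in probability}, \tag{2}$$
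$$\sqrt n(R_n-R)\ \text{ is asymptotically tight}. \tag{3}$$
It concludes, for $\phi$ Hadamard differentiable at $R$, that
$$T_n^*\mid X_1,\dots,X_n\rightsquigarrow\|\phi_R'(\mathbb G_R)\|_E\quad\text{in probability}. \tag{4}$$
Under the null hypothesis one normally has $R=H$, and the analysis of $T_n$ already requires the central limit theorem for $\sqrt n(\mathbb H_n-H)$. We ask when that single assumption is enough.

It is enough for $R_n=\mathbb H_n$, by the theorem of Giné and Zinn [3], which Præstgaard and Wellner [12] extended to exchangeable weights. For other resampling measures, (2) is usually obtained from a Donsker property that is uniform in the underlying distribution [4, 14]. Thus the result for the independence bootstrap in [16, Theorem 3.8.3] and [2, Lemma 4.2] assumes a uniform entropy condition. The closest recent work is that of Lin and Han [10]. They obtain a Giné–Zinn type equivalence for bounded classes when $R_n$ and $R$ dominate each other up to constants. This does not cover discrete resampling measures with a continuous limit.

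We consider *plug-in schemes*, in which a bootstrap value is the output of a randomised algorithm that reads $N$ observations drawn at random from the data. The algorithm may use the values it has seen to decide when to stop. Our results are the following.

* If $\mathbb EN^2<\infty$, then (2), (3) and (4) hold for every bounded $R$-Donsker class. They hold for unbounded classes if repeated draws contribute negligibly (Theorem 2.3).
* If $N$ is bounded, the Donsker property is also necessary for (2), and a square integrable envelope gives almost sure convergence (Theorem 2.5).
* For arbitrary schemes, (2) and (3) are necessary for (4) to hold for all $\phi$ (Theorem 2.6).
* Every law of $N$ with $\sup_kk^2\Pr(N\ge k)=\infty$ admits a counterexample (Theorem 2.7). Every other law is admissible when $N$ is chosen before the draws are made.

One borderline case remains undecided: a data-dependent $N$ with $\Pr(N\ge k)=O(k^{-2})$ but $\mathbb EN^2=\infty$.

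The main proof splits the bootstrap sample into groups whose members are computed from disjoint sets of observations. Such splittings go back to Hoeffding [5]; see also [6, 8]. Here the groups depend on the data and are not i.i.d. samples. We show that they are *spread*, a notion taken from Talagrand [15], with geometrically decreasing intensities. The theorem of Park and Pham [11] on selector processes then compares them with i.i.d. samples.

Section 2 contains the main results. Section 3 treats reweighted and parametric schemes, and Section 4 treats independence testing. The underlying inequalities are proved in the appendices.

**Notation.** We write $Qf=\int f\,dQ$ and $\|z\|_{\mathcal G}=\sup_{f\in\mathcal G}|z(f)|$. The distance from $z$ to a set $K$ is $d(z,K)$. The symbols $\Pr_*$ and $\mathbb E_*$ denote conditioning on the data. Conditional weak convergence is meant in the bounded Lipschitz sense of [2, Appendix B], with outer probabilities where needed.

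## 2 General framework

The observations take values in a standard Borel space $\mathcal X$. We view measures as elements of $D=\ell^\infty(\mathcal F)$. The class $\mathcal F$ has finite envelope $F=\sup_{f\in\mathcal F}|f|$ and is pointwise measurable: each member is the pointwise limit of a sequence from a fixed countable subclass.

We assume throughout that $R_nF<\infty$, that $RF<\infty$, and that $\mathcal F\subset L_2(R)$ carries a tight $R$-Brownian bridge $\mathbb G_R$. Then $\mathcal F$ is totally bounded in $L_2(R)$. Put
$$\mathcal F_\delta=\{f-g: f,g\in\mathcal F,\ R(f-g)^2<\delta^2\}.$$
All suprema over $\mathcal F$ and $\mathcal F_\delta$ below reduce to countable ones. We write $\mathbb G_m$ for the empirical process of $m$ independent observations from $R$. The class is $R$-Donsker if $\mathbb G_m\rightsquigarrow\mathbb G_R$ in $D$.

Hadamard differentiability is understood tangentially to a closed linear subspace $D_0$ that contains $\mathbb G_R$ almost surely. After shrinking $D_0$, we may assume that its elements are uniformly $L_2(R)$-continuous, so that it is separable.

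In (3) we require the compact sets to lie in $D_0$. For a sequence $Y_n$ to be asymptotically tight in this sense, it suffices that
$$\text{for every }\eta>0\text{ there is a compact }K\subset D_0\text{ with }\limsup_n\Pr\bigl(d(Y_n,K)>\eta\bigr)\le\eta. \tag{5}$$
Indeed, let $K_j$ correspond to $\eta_j=\epsilon2^{-j}$. Then $\bigcap_j\{d(\cdot,K_j)\le\eta_j\}$ is a compact subset of $D_0$, and each of its neighbourhoods contains a finite subintersection.

We use the conditional Delta-method of [2, Lemma B.1]. It states that (2) and (3) imply (4). If $\phi$ is uniformly Hadamard differentiable at $R$, then (3) may be replaced by $R_n\to R$, and the implication also holds with almost sure convergence throughout.

### 2.1 Plug-in schemes

A *sampling algorithm* receives a uniform random seed $U$ and inputs $x_1,x_2,\dots\in\mathcal X$. It reads $N\ge0$ inputs, where $N$ is a stopping time for the filtration $\sigma(U,x_1,\dots,x_t)$. It returns a measurable function $W=\psi(U,x_1,\dots,x_N)\in\mathcal X$. Unless stated otherwise, $(N,W)$ refers to i.i.d. inputs from $H$. We assume $N<\infty$ and let $R=R(H)$ be the law of $W$.

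A *run* feeds the algorithm with $X_{I_1},X_{I_2},\dots$, where the indices are independent and uniform on $\{1,\dots,n\}$. The run is *regular* if it stops without repeating an index. Define
$$R_n^\circ(A)=\Pr\nolimits_*(\text{the run is regular and its output lies in }A).$$
A *plug-in scheme* is any random probability measure $R_n=R_n^\circ+\Delta_n$ with $\Delta_n\ge0$. The main example is $R_n=R(\mathbb H_n)$, but irregular runs may also be restarted or completed in any other way.

**Example 2.1 (Bounded $N$).** The output $x_1$ gives the empirical bootstrap. A random sign times $x_1$ gives the null bootstrap for symmetry. Joining the first coordinate of $x_1$ to the second coordinate of $x_2$ gives the independence bootstrap. The output $(x_1+x_2)/\sqrt2$ has $R(H)=H$ for every centred normal $H$.

**Example 2.2 (Unbounded $N$).** Let $N$ be geometric with mean $1/p$ and determined by the seed. The output $p(x_1+\dots+x_N)$ has $R(H)=H$ for every exponential $H$. A data-dependent $N$ appears in Example 4.3.

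Let $a_n(k)=\prod_{0\le t<k}(1-t/n)$ be the probability that $k$ indices are distinct. Let $(N',W')$ result from feeding the algorithm with $X_1,\dots,X_n$ in uniformly random order, followed by $X_{n+1},X_{n+2},\dots$. Comparing the probabilities of a list of distinct indices under the two ways of drawing gives
$$R_n^\circ g=\mathbb E\bigl[a_n(N')g(W')\mid X_1,\dots,X_n\bigr]. \tag{6}$$
Since $(N',W')$ has the law of $(N,W)$, it follows that $\mathbb ER_n^\circ\le R$ and $\mathbb E\Delta_n(\mathcal X)\le\mathbb E\min(1,N^2/n)$.

We impose one of two conditions on $N$.

* **(N1)** $\mathbb EN^2<\infty$.
* **(N2)** $N$ is a function of the seed, and $\sup_kk^2\Pr(N\ge k)<\infty$.

The output of an irregular run may fall in an $R$-null set, on which the Donsker property says nothing about $F$. We therefore require
$$\sqrt n\,\Delta_nF\to0\quad\text{in probability}. \tag{7}$$
Under (N1) or (N2) we have $\mathbb E\Delta_n(\mathcal X)=O(n^{-1}\log n)$. Hence (7) is automatic if $F$ is bounded. It is also automatic for every $F$ if irregular runs are restarted, because then $\Delta_nF=O_P(n^{-1}\log n)R_n^\circ F$.

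### 2.2 Asymptotic results: level, power and local power

**Theorem 2.3.** *Let $R_n$ be a plug-in scheme that satisfies (7) and one of (N1), (N2). If $\mathcal F$ is $R$-Donsker, then (2) and (3) hold. Consequently, (4) holds for every $\phi$ that is Hadamard differentiable at $R$.*

*Proof.* Let $K\subset D_0$ be compact, convex and symmetric. By Lemma B.1 there are integers $m\le n$, with $n/m$ bounded, such that
$$\mathbb E\,d\bigl(\sqrt m(R_n^\circ-R),K\bigr)\le\mathbb E\,d(\mathbb G_m,K)+o(1).$$
The variables $\|\mathbb G_m\|_{\mathcal F}$ are uniformly integrable (see Appendix A). So the right side tends to $\mathbb E\,d(\mathbb G_R,K)$, which can be made arbitrarily small by the choice of $K$. Dilating $K$ and using (7), we obtain (5) for $\sqrt n(R_n-R)$. This proves (3).

Lemma B.1 with a single bounded function $g$ and $K=\{0\}$ gives $R_n^\circ g\to Rg$ in mean. Since $\mathbb ER_n^\circ\le R$, this extends to all $g\in L_1(R)$. Together with (7) and Proposition A.4, this verifies the conditions of Lemma A.1 for $Q_n=R_n^\circ$, and (2) follows. The conditional Delta-method gives (4). ∎

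Let $\xi_n^*$ be the conditional $(1-\alpha)$-quantile of $T_n^*$, where $0<\alpha<1$. The test rejects if $T_n>\xi_n^*$.

**Corollary 2.4.** *Assume the conditions of Theorem 2.3, with $\phi$ Hadamard differentiable at $R$.*

*(i) If $\phi(H)=0$, $R=H$ and $\phi_H'(\mathbb G_H)$ is not almost surely zero, then $\Pr(T_n>\xi_n^*)\to\alpha$. Any two such schemes reach the same decision with probability tending to one, both under $H$ and under any contiguous sequence of alternatives.*

*(ii) If $\phi(H)\ne0$, $\phi$ is continuous at $H$ and $\|\mathbb H_n-H\|_{\mathcal F}\to0$ in probability, then $\Pr(T_n>\xi_n^*)\to1$.*

*Proof.* (i) The Delta-method gives $T_n\rightsquigarrow\|\phi_H'(\mathbb G_H)\|_E$. This limit has a continuous, strictly increasing distribution function on $[0,\infty)$; see [2, Remark 2.11]. By (4), $\xi_n^*$ tends in probability to its $(1-\alpha)$-quantile. Both claims under $H$ follow, and contiguity transfers the second.

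(ii) Here $T_n\to\infty$ in probability, while $\xi_n^*=O_P(1)$ by (4). ∎

### 2.3 Converse results and almost sure convergence

**Theorem 2.5.** *Let $R_n$ be a plug-in scheme whose algorithm never reads more than $k\ge1$ inputs.*

*(i) Under (7), the convergence (2) holds if and only if $\mathcal F$ is $R$-Donsker.*

*(ii) Suppose that $\mathcal F$ is $R$-Donsker, $RF^2<\infty$ and (7) holds almost surely. Then $R_n\to R$ and (2) hold almost surely. So does (4), for every $\phi$ that is uniformly Hadamard differentiable at $R$.*

For the empirical bootstrap, $RF^2<\infty$ is necessary for almost sure convergence [3]. It therefore cannot be dropped from (ii).

*Proof.* (i) Only necessity remains. Take two conditionally independent bootstrap samples $(X_i^*)$ and $(X_i^{**})$, drawing $k$ indices for every run whether or not they are read. Put $\zeta_i=\delta_{X_i^*}-\delta_{X_i^{**}}$. By (2), for every $\epsilon>0$,
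$$\lim_{\delta\downarrow0}\limsup_n\Pr\Bigl(\Bigl\|\sum_{i\le n}\zeta_i\Bigr\|_{\mathcal F_\delta}>\epsilon\sqrt n\Bigr)=0. \tag{8}$$

Go through $i=1,\dots,n$, and accept $i$ if its $2k$ indices are distinct from each other and from all indices accepted earlier. Stop after $m=\lfloor n/(16k^2)\rfloor$ acceptances. Each step rejects with conditional probability at most $4k^2m/n\le1/4$. Hence the accepted set $J$ has $m$ elements with probability tending to one.

Interchanging the two runs numbered $i$ preserves the joint law and $J$, and changes the sign of $\zeta_i$. By Lévy's inequality, (8) therefore remains true for the sum over $J$. Given the indices, the outputs belonging to $J$ are i.i.d. from $R$. Hence $\mathbb G_m-\mathbb G_m'$ is asymptotically equicontinuous, where $\mathbb G_m'$ is an independent copy. Chebyshev's inequality for $\mathbb G_m'f$ gives
$$(1-\delta^2/\epsilon^2)\Pr\bigl(\|\mathbb G_m\|_{\mathcal F_\delta}>2\epsilon\bigr)\le\Pr\bigl(\|\mathbb G_m-\mathbb G_m'\|_{\mathcal F_\delta}>\epsilon\bigr).$$
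As $\mathcal F$ is totally bounded, it is $R$-Donsker.

(ii) Let $\kappa(x_1,\dots,x_k;\cdot)$ be the law of the output for given inputs. Let $\bar R_n$ be the average of $\kappa(X_{i_1},\dots,X_{i_k};\cdot)$ over all $k$-tuples of distinct indices. By (6), $a_n(k)\bar R_n\le R_n^\circ\le\bar R_n$. The strong law for $U$-statistics gives $R_n^\circ g\to Rg$ almost surely, for $g\in L_1(R)$. Lemmas A.1 and C.1 now give (2) almost surely.

The reverse submartingale $\|\bar R_n-R\|_{\mathcal F}$ converges almost surely, and its limit is zero by Theorem 2.3. Hence $R_n\to R$ almost surely, and the conditional Delta-method applies. ∎

The next result holds for arbitrary schemes. It shows that the assumptions in [2] cannot be weakened as long as all differentiable functionals are to be covered.

**Theorem 2.6.** *Let $R_n$ be any resampling scheme with $\|R_n-R\|_{\mathcal F}\to0$ in probability, and suppose that $\mathbb G_R$ is not almost surely zero. Then (4) holds for all normed spaces $E$ and all $\phi:D\to E$ that are Hadamard differentiable at $R$ if and only if (2) and (3) hold.*

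*Proof.* Sufficiency is the result of [2]. Assume (4) for all $\phi$. The linear maps $z\mapsto(z(f)-z(g):R(f-g)^2<\delta^2)$ give asymptotic equicontinuity of $\mathbb G_n^*$.

For $f$ in the linear span of $\mathcal F$, we get $|\mathbb G_n^*f|\rightsquigarrow|\mathbb G_Rf|$ conditionally. Pass to a subsequence along which this holds almost surely. Every limit law of $\mathbb G_n^*f$ is infinitely divisible and has Gaussian tails, and hence is normal [13, Theorem 26.1]. The law of its absolute value identifies it as the law of $\mathbb G_Rf$. This gives marginal convergence, and hence (2).

Suppose that (3) fails, and put $Y_n=\sqrt n(R_n-R)$. By (5), there is $\eta>0$ such that $\limsup_n\Pr(d(Y_n,K)>2\eta)>\eta$ for every compact $K\subset D_0$. Take compact, convex, symmetric sets $K_j$ with $K_j+K_j\subset K_{j+1}$ and with union dense in $D_0$.

Choose recursively $r_j\downarrow0$ and $n_j\uparrow\infty$, with $r_{j+1}\le\eta/\sqrt{n_j}$, such that $\Pr(d(Y_{n_j},K_{j+1})>2\eta)>\eta$. By (2), we can also arrange that, with probability tending to one,
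$$\|R_{n_j}-R\|_{\mathcal F}<r_j,\qquad\|\mathbb H^*_{n_j}-R\|_{\mathcal F}<r_j,\qquad d(\mathbb G^*_{n_j},K_j)<\eta.$$
The sets $A_j=\{z:\|z\|_{\mathcal F}<r_j,\ d(\sqrt{n_j}z,K_j)>\eta\}$ are disjoint. Fix $f\in\mathcal F$ with $\mathbb G_Rf$ nondegenerate. Define a complex-valued map by
$$\phi(R+z)=n_j^{-1/2}\exp\bigl(\mathrm i\sqrt{n_j}\,z(f)\bigr)\quad\text{for }z\in A_j,$$
and $\phi=0$ elsewhere.

Let $t_l\to0$ and $h_l\to h\in D_0$, with $t_lh_l\in A_{j_l}$. Then $j_l\to\infty$. Moreover $|t_l|\sqrt{n_{j_l}}\to\infty$. Otherwise a subsequence of $\sqrt{n_{j_l}}t_lh_l$ would converge in $D_0$ while staying at distance $\eta$ from $K_{j_l}$. Thus $\phi$ is Hadamard differentiable at $R$ with derivative zero, and (4) says that $T_n^*\to0$.

However, with probability at least $\eta-o(1)$, both $R_{n_j}-R$ and $\mathbb H^*_{n_j}-R$ lie in $A_j$. On that event $T^*_{n_j}=|\exp(\mathrm i\,\mathbb G^*_{n_j}f)-1|$. The right side converges in law to a strictly positive variable, a contradiction. ∎

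### 2.4 Schemes that read too many observations

**Theorem 2.7.** *Take any law on the positive integers with $\sup_kk^2\Pr(N\ge k)=\infty$. There are a distribution $H$, an algorithm that determines $N$ from its seed according to this law, and a countable $H$-Donsker class with $HF^2<\infty$, with the following properties. We have $R(H)=H$, and the scheme $R_n=R(\mathbb H_n)$ has $\Delta_nF=0$. Nevertheless, for $\phi(Q)=Q-H$, we have $T_n^*\to\infty$ in probability along a subsequence.*

Along this subsequence, the level of the test and its power against contiguous alternatives tend to zero.

*Proof.* Let $\mathcal X$ be the disjoint union of the cubes $[0,1]^l$. Under $H$, choose the length $l$ according to the given law and then a uniform point. The algorithm returns the list of first coordinates of its $N$ inputs, so $R(H)=H$.

*A finite class.* Put $p=\Pr(k\le N<2k)$, $n=4k^2$ and $\Lambda=np$. By assumption $\Lambda$ is unbounded as $k$ varies. Take $\Lambda$ large, and set $t=\lceil\sqrt\Lambda\rceil$ and $a=\Lambda^{-3/8}p^{-1/2}$.

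Divide $[0,1]$ into $M$ equal intervals, called letters. A point of $\mathcal X$ has a *word* if its length lies in $[k,2k)$ and its coordinates are distinct. The word is then the list of letters of its first $k$ coordinates. Call a set $A$ of words *admissible* if $|A|\le n$ and, among any $t$ of its words, two have a letter in common. Let $\mathcal F^{(k)}$ consist of the functions $a\,1\{x\text{ has a word in }A\}$, for admissible $A$.

*The ordinary process.* Each word has probability $q=pM^{-k}$, and $\mathbb G_m$ applied to its indicator has fourth moment at most $q/m+3q^2$. Summing over words gives
$$\mathbb E\|\mathbb G_m\|_{\mathcal F^{(k)}}\le an(1/m+3/M)^{1/4}.$$
This is at most $a\sqrt{pt}$ once $m$ and $M$ exceed some $m_0$.

For fixed $m\le m_0$, let $M\to\infty$. The measure of admissible sets tends to zero uniformly. With probability tending to one, no two sample points share a letter, and then an admissible set captures fewer than $t$ of them. So the upper limit of the expectation is at most $a\min(t,mp)/\sqrt m\le a\sqrt{pt}$. For large $M$ we therefore have
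$$\sup_m\mathbb E\|\mathbb G_m\|_{\mathcal F^{(k)}}\le2a\sqrt{pt}\le3\Lambda^{-1/8}. \tag{9}$$
Increase $M$ so that the first coordinates of $X_1,\dots,X_n$ have distinct letters with probability at least $1-1/\Lambda$.

*The bootstrap process.* Call a run *long* if it is regular and $k\le N<2k$. This has probability between $p/2$ and $p$. As $\Lambda\to\infty$, the number $\nu$ of long runs thus lies in $[\Lambda/4,2\Lambda]$ with probability tending to one.

For $t$ given long runs, the sets of their first $k$ indices are pairwise disjoint with probability at most $\prod_{l<t}e^{-lk^2/n}=e^{-t(t-1)/8}$. Since $(2\Lambda)^te^{-t(t-1)/8}\to0$, the words of the long runs form an admissible set with probability tending to one. When the data have distinct letters, each word has $R_n$-probability at most $n^{-k}$. Hence, with probability tending to one,
$$\|\mathbb G_n^*\|_{\mathcal F^{(k)}}\ge\frac{a\nu(1-n^{1-k})}{\sqrt n}\ge\frac{\Lambda^{1/8}}8. \tag{10}$$

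*The full class.* Choose $k_{j+1}\ge2k_j$ with $\sum_j\Lambda_j^{-1/8}<\infty$, and let $\mathcal F=\bigcup_j\mathcal F^{(k_j)}$. Each piece is finite, and (9) makes the tails of the union small uniformly in $m$. So $\mathcal F$ is Donsker. Also $HF^2\le\sum_j\Lambda_j^{-3/4}<\infty$. The output of an irregular run has no word, so $\Delta_nF=0$. Finally $T_n^*=\|\mathbb G_n^*\|_{\mathcal F}$, and (10) applies at $n=4k_j^2$. ∎

## 3 Reweighted schemes

A null hypothesis is often imposed by tilting a resampling measure with data-dependent weights.

**Theorem 3.1.** *Let the algorithm satisfy (N1) or (N2), and let $\mathcal F$ be $R$-Donsker. Suppose that $dR_n=w_n\,dR_n^\circ+d\Delta_n$, where $\Delta_n\ge0$ satisfies (7). Suppose that the data-dependent functions $w_n\ge0$ satisfy $\sup w_n=O_P(1)$ and $R_n^\circ|w_n-1|\to0$ in probability. Then (2) holds, and (4) holds for every $\phi$ that is uniformly Hadamard differentiable at $R$.*

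*Proof.* Put $dQ_n=w_n\,dR_n^\circ$. For $g\in L_1(R)$ and $c>0$,
$$R_n^\circ\bigl(|w_n-1||g|\bigr)\le cR_n^\circ|w_n-1|+(1+\sup w_n)R_n^\circ\bigl(|g|1_{|g|>c}\bigr).$$
Since $\mathbb ER_n^\circ\le R$, the left side tends to zero in probability. By the proof of Theorem 2.3, it follows that $Q_ng\to Rg$. The choice $g=F$ also gives $R_n\to R$.

In the notation of Appendix A, $B_{\mathcal F_\delta}(nQ_n)\le\lceil\sup w_n\rceil B_{\mathcal F_\delta}(nR_n^\circ)$. Now apply Proposition A.4, Lemma A.1 and the conditional Delta-method. ∎

**Example 3.2 (Parametric bootstrap).** Take $N=0$, so that $R_n^\circ=R$, and let $\mathcal F$ be bounded and $R$-Donsker. Decompose $R_n=H_{\hat\theta_n}$ as $(R_n\wedge2R)+(R_n-2R)_+$. Since $(u-2v)_+\le12(\sqrt u-\sqrt v)^2$, the theorem applies whenever the Hellinger distance between $H_{\hat\theta_n}$ and $R$ is $o_P(n^{-1/4})$. For $N=0$, $\Delta_n=0$ and bounded classes, the equicontinuity part is due to Lin and Han [10, Corollary 2.4].

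## 4 Independence testing

Let the pairs $(X_i,Y_i)$ have law $H$ with marginals $P$ and $Q$, and let $\mathbb P_n$ and $\mathbb Q_n$ be the marginal empirical measures. Take pointwise measurable classes $\mathcal F$ and $\mathcal G$ containing the constant 1, with envelopes $F$ and $G$ such that $H(F\otimes G)<\infty$. The map $\phi(H)=H-P\otimes Q$ is uniformly Hadamard differentiable in $\ell^\infty(\mathcal F\otimes\mathcal G)$ by [2, Lemma 4.1].

**Corollary 4.1.** *For $R_n=\mathbb P_n\otimes\mathbb Q_n$, the process $\mathbb G_n^*$ converges conditionally in probability to a tight $P\otimes Q$-Brownian bridge if and only if $\mathcal F\otimes\mathcal G$ is $P\otimes Q$-Donsker. If moreover $PF^2$ and $QG^2$ are finite, the convergence is almost sure.*

*Proof.* Here $N=2$, $R=P\otimes Q$ and $\Delta_n=\mathbb H_n/n$. The envelope is $R$-integrable because $F,G\ge1$. Condition (7) holds almost surely by the law of large numbers. Apply Theorem 2.5. ∎

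Under independence, the null bootstrap process and the empirical bootstrap process thus converge for exactly the same classes.

**Example 4.2 (Convex sets).** Let $\mathcal F$ and $\mathcal G$ be the indicators of closed convex subsets of $[0,1]^2$, and let $P$ and $Q$ have bounded densities. These classes are Donsker, and so is their product [16, Sections 2.7 and 2.10]. They shatter arbitrarily large finite sets, so the uniform entropy condition fails. Corollary 4.1 still applies.

**Example 4.3 (Conditional independence).** Suppose that each pair carries a label from a finite set. Draw one observation, continue drawing until its label recurs, and join the first $X$-value to the last $Y$-value. This is the independence bootstrap within strata. It has $R(H)=H$ when $X$ and $Y$ are independent given the label. The data-dependent $N$ has geometric tails, so Theorem 2.3 applies to every bounded $R$-Donsker class.

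## References

1. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
2. A. Derumigny, M. Galanis, W. Schipper and A. van der Vaart. Bootstrapping not under the null? arXiv:2512.10546, 2025.
3. E. Giné and J. Zinn. Bootstrapping general empirical measures. *Ann. Probab.* 18:851–869, 1990.
4. E. Giné and J. Zinn. Gaussian characterization of uniform Donsker classes of functions. *Ann. Probab.* 19:758–782, 1991.
5. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58:13–30, 1963.
6. S. Janson. Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* 24:234–248, 2004.
7. O. Kallenberg. Spreading and predictable sampling in exchangeable sequences and processes. *Ann. Probab.* 16:508–534, 1988.
8. Z. T. Ke. Concentration inequalities for incomplete U-statistics over arbitrary sampling graphs. arXiv:2607.17048, 2026.
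9. M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
10. Z. Lin and F. Han. Generative bootstrap processes. arXiv:2609.13471, 2026.
11. J. Park and H. T. Pham. On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. *Ann. of Math.* 199:1293–1321, 2024.
12. J. Præstgaard and J. A. Wellner. Exchangeably weighted bootstraps of the general empirical process. *Ann. Probab.* 21:2053–2086, 1993.
13. K. Sato. *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, 1999.
14. A. Sheehy and J. A. Wellner. Uniform Donsker classes of functions. *Ann. Probab.* 20:1983–2030, 1992.
15. M. Talagrand. Are many small sets explicitly small? *Proc. 42nd ACM STOC*, 13–36, 2010.
16. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. First edition, Springer, 1996.

## Appendix A. Rademacher averages of the bootstrap sample

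For independent random signs $\varepsilon_i$, define
$$\Phi_{\mathcal G}(z_i:i\in S)=\mathbb E_\varepsilon\Bigl\|\sum_{i\in S}\varepsilon_i\delta_{z_i}\Bigr\|_{\mathcal G}.$$
This is increasing and subadditive in $S$. Let $B_{\mathcal G}(\mu)$ be the expectation of $\Phi_{\mathcal G}$ at a Poisson process with finite intensity $\mu$. It is increasing and subadditive in $\mu$, and at most the $\mu$-integral of the envelope of $\mathcal G$.

We complete a subprobability $Q$ by placing its missing mass at an extra point $\partial$, where all functions vanish. For i.i.d. $Z_i$ from $Q$,
$$\tfrac12B_{\mathcal G}(nQ)\le\mathbb E\Phi_{\mathcal G}(Z_1,\dots,Z_n)\le2B_{\mathcal G}(nQ). \tag{11}$$
This holds because a Poisson variable $\nu$ with mean $n$ has $\mathbb E\lceil\nu/n\rceil\le2$ and $\Pr(\nu\ge n)\ge1/2$.

If $\mathcal F$ is $R$-Donsker, then $x^2\sup_m\Pr(\|\mathbb G_m\|_{\mathcal F}>x)\to0$ as $x\to\infty$, by [16, Lemma 2.3.9]. In particular these norms are uniformly integrable, and $x^2R(F>x)\to0$. For i.i.d. $W_i$ from $R$, desymmetrisation gives
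$$m^{-1/2}\mathbb E\Phi_{\mathcal F_\delta}(W_1,\dots,W_m)\le2\mathbb E\|\mathbb G_m\|_{\mathcal F_\delta}+\delta.$$
Therefore
$$\sup_{\lambda>0}\frac{B_{\mathcal F_\delta}(\lambda R)}{\sqrt\lambda}<\infty,\qquad\beta(\delta):=\limsup_{\lambda\to\infty}\frac{B_{\mathcal F_\delta}(\lambda R)}{\sqrt\lambda}\to0\quad\text{as }\delta\downarrow0. \tag{12}$$

**Lemma A.1.** *Let $R_n=Q_n+\Delta_n$ with $Q_n,\Delta_n\ge0$. Assume (7), that $Q_ng\to Rg$ in probability for every $g\in L_1(R)$, and that*
$$\lim_{\delta\downarrow0}\limsup_n\Pr\bigl(B_{\mathcal F_\delta}(nQ_n)>\epsilon\sqrt n\bigr)=0\quad\text{for every }\epsilon>0. \tag{13}$$
*Then (2) holds. It holds almost surely if the first two assumptions do and $\lim_{\delta\downarrow0}\limsup_nn^{-1/2}B_{\mathcal F_\delta}(nQ_n)=0$ almost surely.*

*Proof.* Let $Z_i=X_i^*$ if this value comes from the component $Q_n$, and $Z_i=\partial$ otherwise. Put $\tilde{\mathbb G}_n=n^{-1/2}\sum_i(\delta_{Z_i}-Q_n)$. Then $\mathbb E_*\|\mathbb G_n^*-\tilde{\mathbb G}_n\|_{\mathcal F}\le2\sqrt n\Delta_nF$.

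Apply $Q_ng\to Rg$ to members of $\mathcal F$, to their products, and to $f^2 1_{|f|>c}$ for integers $c$. This gives convergence of the covariances of $\tilde{\mathbb G}_n$ and the Lindeberg condition. Symmetrisation and (11) give $\mathbb E_*\|\tilde{\mathbb G}_n\|_{\mathcal F_\delta}\le4n^{-1/2}B_{\mathcal F_\delta}(nQ_n)$. Projection on finite $\delta$-nets completes the proof, as in [16, Theorem 2.9.6]. ∎

Let $Z_1,\dots,Z_n$ be random points. A random set $S\subset\{1,\dots,n\}$, with $Z_i\in\mathcal X$ for $i\in S$, is *$\lambda$-spread* if, for all $r\ge1$ and all measurable $g\ge0$,
$$\mathbb E\sum_{i_1,\dots,i_r\in S\text{ distinct}}g(Z_{i_1},\dots,Z_{i_r})\le\lambda^rR^{\otimes r}g.$$

We use the following theorem of Park and Pham [11, Theorem 1.2], in which $L$ is a universal constant. Let $\Psi(T)=\max_w\sum_{c\in T}w(c)$ be defined on the subsets of a finite set, where $w$ ranges over finitely many nonnegative weight vectors. Let $T_p$ contain each element independently with probability $p\in(0,1)$. Then there is a family $\mathcal T$ with $\sum_{T\in\mathcal T}p^{|T|}\le1/2$ such that every $T'$ with $\Psi(T')>L\,\mathbb E\Psi(T_p)$ contains a member of $\mathcal T$.

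**Lemma A.2 (Comparison).** *Let $S$ be $\lambda$-spread, and let $\mathcal G$ be countable with $R$-integrable envelope. Then, for every $M\ge2$,*
$$\Pr\bigl(\Phi_{\mathcal G}(Z_i:i\in S)>L\,B_{\mathcal G}(M\lambda R)\bigr)\le1/M.$$

*Proof.* By monotone convergence we may take $\mathcal G$ finite. After attaching independent uniform marks to the points and applying a measure isomorphism, we may take $R$ to be Lebesgue measure on $[0,1]$.

Replace each function by its averages over the dyadic intervals of length $2^{-l}$, and call the resulting class $\mathcal G_l$. These averages converge in $L_1(R)$. Hence $\Phi_{\mathcal G_l}(Z_i:i\in S)\to\Phi_{\mathcal G}(Z_i:i\in S)$ in mean, and $B_{\mathcal G_l}(M\lambda R)\to B_{\mathcal G}(M\lambda R)$.

For a set $T$ of intervals, let $\Psi(T)$ be $\Phi_{\mathcal G_l}$ evaluated at one point from each. Let $f_\varepsilon\in\mathcal G_l\cup-\mathcal G_l$ maximise $\sum_{c\in T}\varepsilon_cf(c)$. Put $w_T(c)=\mathbb E_\varepsilon[\varepsilon_cf_\varepsilon(c)]$ for $c\in T$, and $w_T(c)=0$ otherwise. Then
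$$\sum_{c\in T'}w_T(c)\le\Psi(T\cap T')\le\Psi(T'),$$
with equality for $T'=T$. In particular, $w_T(c)\ge\Psi(T)-\Psi(T\setminus\{c\})\ge0$. So $\Psi$ has the form required in the Park–Pham theorem.

Take $p=1-\exp(-M\lambda2^{-l})$. The intervals occupied by a Poisson process of intensity $M\lambda R$ form a copy of $T_p$, so $\mathbb E\Psi(T_p)\le B_{\mathcal G_l}(M\lambda R)$.

The points indexed by $S$ occupy all intervals of a given set $T$ with probability at most $(\lambda2^{-l})^{|T|}$. For large $l$ this is at most $(2p/M)^{|T|}$. The members of $\mathcal T$ are nonempty, so the sum of these bounds over $\mathcal T$ is at most $1/M$. Two of the points share an interval with probability at most $\lambda^22^{-l}$. This proves the inequality for $\mathcal G_l$ with the additional term $\lambda^22^{-l}$. Let $l\to\infty$. ∎

Now perform $n$ conditionally independent runs, with seeds $U_i$ and indices $I_{i,t}$. Let $Z_i$ be the output of run $i$ if it is regular, and $\partial$ otherwise.

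**Lemma A.3 (Decomposition).** *Assume (N1) or (N2). For every $\eta>0$ there is a constant $c$ with the following property. For every $n$ there are random sets $S_{d,l}$, for $d\ge0$ and $1\le l\le2d+1$, such that $S_{d,l}$ is $ne^{2c-d}$-spread, and with probability at least $1-\eta$ these sets partition the regular runs.*

*Proof.* Abort a run at its first repeated index, and let $N_i$ be the number of draws made by run $i$. Give draw $t$ of run $i$ the *priority* $\pi_{i,t}=t$ under (N1), and $\pi_{i,t}=N(U_i)$ under (N2). Define
$$d_i=\#\bigl\{(j,t):j\ne i,\ t\le N_j,\ I_{j,t}=I_{i,s}\text{ for some }s\le N_i\text{ with }\pi_{i,s}\le\pi_{j,t}\bigr\},$$
$$\Gamma_i=\frac1n\#\bigl\{(s,j,t):s\le N_i,\ t\le N_j,\ \pi_{i,s}\le\pi_{j,t}\bigr\}.$$

*Step 1: $\max_i\Gamma_i$ is bounded in probability.* Until an index is repeated, the inputs of a run are i.i.d. from $H$. Hence $\Pr(N_j\ge t)\le\Pr(N\ge t)$. Under (N1), $\max_i\Gamma_i\le n^{-1}\sum_jN_j^2$, which has mean at most $\mathbb EN^2$.

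Under (N2), put $\nu_k=\#\{j:N(U_j)\ge k\}$. The ratios $\nu_k/\mathbb E\nu_k$, where defined, form a nonnegative martingale in $k$ with mean one. By the maximal inequality, $Y=\sup_kk^2\nu_k/n$ is bounded in probability, uniformly in $n$. For $k=N(U_i)\ge1$,
$$\Gamma_i\le\frac kn\Bigl(k\nu_k+\sum_{l>k}\nu_l\Bigr)\le2Y.$$
In either case, choose $c$ such that $\Omega_n=\{\max_i\Gamma_i\le c\}$ has probability at least $1-\eta$.

*Step 2: the partition.* Consider the regular runs with $d_i=d$, and join two of them by an edge if they share an index. Every edge contributes to $d_i$ for at least one of its endpoints $i$. Thus every subgraph has average degree at most $2d$, and the graph can be properly coloured with $2d+1$ colours. On $\Omega_n$, let the $S_{d,l}$ be the colour classes. Off $\Omega_n$, let them be empty.

*Step 3: the classes are spread.* Fix distinct $i_1,\dots,i_r$ and put $J=\{i_1,\dots,i_r\}$. Let $A$ be the event that these runs are regular and have pairwise disjoint index sets.

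Execute these runs in turn, replacing an input by a fresh observation from $H$ whenever its index has occurred before. This produces $r$ independent outputs from $R$, which equal the actual outputs on $A$. Hence
$$\mathbb E\bigl[g(Z_{i_1},\dots,Z_{i_r})1_A\bigr]\le R^{\otimes r}g. \tag{14}$$

Let $\mathcal H$ be generated by the data, all seeds, and the indices of the runs in $J$. The sets
$$V_{j,t}=\{I_{i,s}:i\in J,\ s\le N_i,\ \pi_{i,s}\le\pi_{j,t}\}$$
are $\mathcal H$-measurable. Given $\mathcal H$, reveal the draws of the remaining runs one at a time. Whether draw $(j,t)$ is made is determined by the past. If it is made, it falls in $V_{j,t}$ with conditional probability $|V_{j,t}|/n$. Since $1+(e-1)q\le e^{2q}$, successive conditioning gives
$$\mathbb E\Bigl[\exp\sum_{j\notin J}\sum_{t\le N_j}\Bigl(1\{I_{j,t}\in V_{j,t}\}-\frac{2|V_{j,t}|}n\Bigr)\Bigm|\mathcal H\Bigr]\le1.$$

On $A$, the indicators add up to $\sum_{i\in J}d_i$, because the index sets of the runs in $J$ are disjoint. On $\Omega_n$, the terms $|V_{j,t}|/n$ add up to at most $\sum_{i\in J}\Gamma_i\le rc$. Therefore, on $A$,
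$$\Pr\bigl(\Omega_n,\ d_i=d\text{ for all }i\in J\mid\mathcal H\bigr)\le e^{r(2c-d)}.$$
Combine this with (14), and sum over the at most $n^r$ choices of $i_1,\dots,i_r$. ∎

**Proposition A.4.** *Assume (N1) or (N2), and let $\mathcal F$ be $R$-Donsker. Then (13) holds for $Q_n=R_n^\circ$.*

*Proof.* Fix $\eta\in(0,1)$ and take the sets of Lemma A.3. Apply Lemma A.2 to $S_{d,l}$ with $M_d=(2d+1)2^{d+1}/\eta$. The exceptional probabilities add up to at most $\eta$. Put $b_d=M_de^{2c-d}$. By subadditivity, with probability at least $1-2\eta$,
$$\Phi:=\Phi_{\mathcal F_\delta}(Z_1,\dots,Z_n)\le u_n:=L\sum_{d\ge0}(2d+1)B_{\mathcal F_\delta}(nb_dR).$$
The constant $C_\eta=L\sum_d(2d+1)\sqrt{b_d}$ is finite and does not depend on $\delta$. By (12) and dominated convergence, $\limsup_nu_n/\sqrt n\le C_\eta\beta(\delta)$.

With probability at least $1-96\eta$, the data are such that $\Pr_*(\Phi>u_n)\le1/48$. For such data, Markov's inequality for the signs gives
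$$\Pr\nolimits_*\Bigl(\Bigl\|\sum_i\varepsilon_i\delta_{Z_i}\Bigr\|_{\mathcal F_\delta}>48u_n\Bigr)\le1/24.$$
For independent symmetric summands $\zeta_i$, the Hoffmann-Jørgensen inequality [9, Proposition 6.8] states that $\mathbb E\|\sum\zeta_i\|\le6t+6\mathbb E\max_i\|\zeta_i\|$ whenever $\Pr(\|\sum\zeta_i\|>t)\le1/24$. With (11), this yields
$$\tfrac12B_{\mathcal F_\delta}(nR_n^\circ)\le288u_n+12\,\mathbb E_*\max_iF(Z_i).$$
Since $\mathbb ER_n^\circ\le R$ and $x^2R(F>x)\to0$, for every $\gamma>0$ we have
$$\mathbb E\max_iF(Z_i)\le\gamma\sqrt n+nR\bigl(F1_{F>\gamma\sqrt n}\bigr)=(\gamma+o(1))\sqrt n.$$
Let $n\to\infty$, then $\delta\downarrow0$, and finally $\eta\downarrow0$. ∎

## Appendix B. Fluctuations of the resampling measure

The next lemma combines Hoeffding's averaging over permutations [5] with an elementary case of predictable sampling [7].

**Lemma B.1.** *Assume $\Pr(N\ge k)=O(k^{-2})$ and $x^2R(F>x)\to0$. Put $m=\lfloor n/(4\mathbb EN+4)\rfloor$. For every compact convex $K\subset D_0$,*
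$$\mathbb E\,d\bigl(\sqrt m(R_n^\circ-R),K\bigr)\le\mathbb E\,d(\mathbb G_m,K)+o(1).$$

*Proof.* By the tail condition on $F$, there is a bounded function $\omega$ with $\omega(0+)=0$ such that $\mathbb E[F(W)1_A]\le\omega(u)\sqrt u$ whenever $\Pr(A)\le u$. Since $\Pr(N^2>nu)\le C/(nu)$, dominated convergence gives
$$e_n:=\mathbb E\bigl[F(W)\min(1,N^2/n)\bigr]\le\int_0^1\omega\Bigl(\frac C{nu}\Bigr)\sqrt{\frac C{nu}}\,du=o(n^{-1/2}).$$

Arrange $X_1,\dots,X_n$ in uniformly random order and append $X_{n+1},X_{n+2},\dots$. Run the algorithm repeatedly along this i.i.d. sequence, with independent seeds, each time starting at the first unread input. The outputs $W_1,W_2,\dots$ are i.i.d. from $R$. Let $\tau_j$ be the number of inputs used for the first $j$ outputs, and put $h=\lfloor n/2\rfloor$. Truncation and Chebyshev's inequality give
$$\Pr(\tau_m>h)\le m\Pr(N>n)+\frac{m\,\mathbb E(N\wedge n)^2}{(h-n/4)^2}=O(n^{-1}\log n).$$

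Let $(N_j',W_j')$ result from using the $j$th seed but starting after position $\tau_{j-1}\wedge h$. Given the data and the past at this stopping time, the next $h$ entries of the permutation have the same law as its last $h$ entries. Given only the data, they therefore form a uniform sample without replacement. It follows that
$$\tilde R_nf=\mathbb E\bigl[f(W_j')1\{N_j'\le h\}\mid X_1,\dots,X_n\bigr]$$
does not depend on $j$. For $n\ge4$ we have $|a_n(k)-1\{k\le h\}|\le\min(1,k^2/n)$. Taking $j=1$ and using (6) gives $\mathbb E\|R_n^\circ-\tilde R_n\|_{\mathcal F}\le e_n$.

The pair $(N_j',W_j')$ has the law of $(N,W)$, so removing the indicator costs at most another $e_n$. Moreover $W_j'=W_j$ unless $\tau_{j-1}>h$, and each of $W_j'$ and $W_j$ is independent of that event. Hence
$$\mathbb E\Bigl\|R_n^\circ-\mathbb E\Bigl[\frac1m\sum_{j\le m}\delta_{W_j}\Bigm|X_1,\dots,X_n\Bigr]\Bigr\|_{\mathcal F}\le2e_n+2RF\,\Pr(\tau_m>h)=o(n^{-1/2}).$$
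Jensen's inequality for the convex, 1-Lipschitz function $d(\cdot,K)$ completes the proof. It applies because, on the elements considered, this function is a countable supremum of affine functions of finitely many coordinates. ∎

## Appendix C. An almost sure bound

We use the Efron–Stein inequality together with a self-bounding property; see [1] for these methods.

**Lemma C.1.** *Under the conditions of Theorem 2.5(ii),*
$$\lim_{\delta\downarrow0}\limsup_nn^{-1/2}B_{\mathcal F_\delta}(n\bar R_n)=0\quad\text{almost surely}.$$

*Proof.* For $n\ge4k$ and $n/2\le n'\le n$ we have $\bar R_{n'}\le4^k\bar R_n$. It therefore suffices to let $n$ run through the powers of two. Along these, $RF^2<\infty$ implies
$$\sum_n\sqrt n\,R\bigl(F1_{F>\sqrt n}\bigr)<\infty,\qquad\sum_nn^{-1/2}R\bigl(F^31_{F\le\sqrt n}\bigr)<\infty. \tag{15}$$
By the first bound, we may replace $n\bar R_n$ by its restriction $\mu$ to $\{F\le\sqrt n\}$.

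Let $\mu_i$ be the part of $\mu$ contributed by the tuples that contain the index $i$. Put
$$Y=B_{\mathcal F_\delta}(\mu),\qquad Y_i=B_{\mathcal F_\delta}(\mu-\mu_i),\qquad V_i=2\mu_iF.$$
Then $Y_i$ does not depend on $X_i$, and $0\le Y-Y_i\le V_i$. A fraction $k/n$ of the tuples contain $i$, so Jensen's inequality gives $\mathbb EV_i^3\le(2k)^3R(F^31_{F\le\sqrt n})$.

Label each point of the Poisson process by its tuple. Each point occurs in exactly $n-k$ of the signed sums that define $Y_1,\dots,Y_n$. The triangle inequality gives $(n-k)Y\le\sum_iY_i$, that is, $\sum_i(Y-Y_i)\le kY$.

Fix $\epsilon>0$ and put $a=\epsilon\sqrt n$. For large $n$ we have $\bar R_n\le2R_n^\circ$. By Proposition A.4 we can therefore choose $\delta$ such that $\Pr(Y>a)\le1/2$ for large $n$. Let $\chi=((Y\wedge2a)-a)_+$, and define $\chi_i$ from $Y_i$ in the same way. Then
$$0\le\chi-\chi_i\le(Y-Y_i)\min(1,2a/Y),$$
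so $\sum_i(\chi-\chi_i)\le2ka$. By the Cauchy–Schwarz inequality, $\Sigma=\sum_i(\chi-\chi_i)^2$ satisfies $\Sigma^2\le2ka\sum_iV_i^3$.

Since $\Pr(\chi>0)\le1/2$, we have $(\mathbb E\chi^2)^2\le\frac12\mathbb E\chi^4$. The Efron–Stein inequality now gives
$$\tfrac12\mathbb E\chi^4\le\operatorname{Var}(\chi^2)\le\sum_i\mathbb E(\chi^2-\chi_i^2)^2\le4\mathbb E[\chi^2\Sigma]\le4\sqrt{\mathbb E\chi^4\,\mathbb E\Sigma^2}.$$
Thus $\mathbb E\chi^4\le64\,\mathbb E\Sigma^2$, and
$$\Pr(Y\ge2a)\le a^{-4}\mathbb E\chi^4\le C_{k,\epsilon}\,n^{-1/2}R\bigl(F^31_{F\le\sqrt n}\bigr).$$
By (15) and the Borel–Cantelli lemma, $\limsup_nY/\sqrt n\le2\epsilon$ almost surely. Let $\epsilon\downarrow0$ along a sequence. ∎
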